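# THE EXACT ERROR OF MATURITY RANDOMIZATION FOR STOCHASTIC CONTROL PROBLEMS

Claude

*Autonomous unpublished manuscript*

Bouchard, El Karoui and Touzi proved that Carr's maturity randomization with $n$ steps converges for general stochastic control problems. We determine the leading term of its error. In their non-Markovian framework, if the expected reward is uniformly differentiable in the maturity, then $\sqrt n$ times the error converges, and the limit can be positive. For time-homogeneous nondegenerate diffusions in any dimension, with controlled volatility and with or without stopping, $n$ times the error converges whenever the payoff has Hölder regularity above two. We identify both limits. Neither a smooth Hamiltonian nor a unique optimal control is required. For payoffs of regularity below two, we find the optimal rate.

**1. Introduction.** Carr [7] proposed to value an American put by cutting its maturity $T$ into $n$ independent exponential pieces. Each piece gives a stationary problem, which can often be solved in closed form. Bouchard, El Karoui and Touzi [5] extended the method to general control problems. Their main theorem encloses the output $V_n$ between two bounds, which converge to the true value $v(T)$ under continuity assumptions.

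These bounds do not determine the size of the error. The upper one reveals the whole random maturity to the controller at time zero, and the lower one gives no advance information about it. The algorithm reveals it gradually.

In this paper we compute the effect of this gradual information. After reviewing the method in Section 2, we prove in Section 3, in the general framework of [5], that
$$V_n=v(T)+\frac{\varsigma T\gamma}{\sqrt n}+o(n^{-1/2}).$$
Here $\varsigma$ is the coefficient of variation of one piece, and $\gamma\ge0$ is given by a Gaussian control problem.

We then turn to nondegenerate diffusions, including mixed stopping and control problems. Section 4 gives the order of the error for Hölder payoffs. Section 5 contains our main result: for payoffs of regularity above two,
$$V_n=v(T)+\frac{T}{2n}\sup_{\mu}\int u_{tt}\,d\mu+o(n^{-1}),$$
where $u$ is the value function and $\mu$ ranges over the optimal occupation measures. This justifies the first step of the Richardson extrapolation used by Carr. Examples show that the order $1/n$ fails for degenerate diffusions, for time-dependent rewards, and for payoffs of regularity below two.

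**2. The algorithm and its known error bounds.**

2.1. *The algorithm.* We use the framework of [5, Section 3]. A set $\mathcal U$ of adapted controls is given on a filtered probability space with trivial $\mathcal F_0$. Each $\nu\in\mathcal U$ has a progressively measurable reward $Y^\nu$. Let $\mathcal U(t,\nu)$ be the set of controls that agree with $\nu$ on $[0,t)$, and put
$$J(\nu,t):=\mathbb E[Y^\nu(t)],\qquad v(t):=\sup_\nu J(\nu,t).$$
Let $h:=T/n$ and $t_j:=jh$. Let $\zeta,\zeta^1,\zeta^2,\dots$ be i.i.d. nonnegative variables of mean $h$, independent of the filtration. The algorithm is
$$V_0^\nu=Y^\nu,\qquad V^\nu_{k+1}(t)=\operatorname*{ess\,sup}_{\mu\in\mathcal U(t,\nu)}\mathbb E[V_k^\mu(t+\zeta)\mid\mathcal F_t],\qquad V_n:=V_n^\nu(0).$$
We keep the standing assumptions of [5]:

(H$\mathcal U$) $\mathcal U$ is stable under bifurcation at deterministic times.

(HY) One uniformly integrable martingale dominates all the $|Y^\nu|$.

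(HV) The $V_k^\nu$ have jointly measurable versions.

By [5, Lemma 3.1], the bounded functions $p_k(\nu,t):=\mathbb E[V^\nu_{n-k}(t)]$ satisfy
$$p_n=J,\qquad p_k(\nu,t)=\sup_{\mu\in\mathcal U(t,\nu)}\mathbb E[p_{k+1}(\mu,t+\zeta)],\qquad p_0(\nu,0)=V_n.\tag{2.1}$$
The main theorem of [5] states that
$$\sup_\nu\mathbb E[J(\nu,\zeta^1+\dots+\zeta^n)]\le V_n\le\mathbb E[v(\zeta^1+\dots+\zeta^n)].\tag{2.2}$$

2.2. *Earlier error estimates.* For time-homogeneous Markov problems and exponential $\zeta$, the algorithm is the implicit Euler scheme for the Bellman equation. The estimate of Crandall and Liggett [9] gives the order $n^{-1/2}$ for smooth payoffs. See [4] for convergence to viscosity solutions, and [3, 14] for fractional rates for monotone schemes. First-order estimates hold in Hilbert norms for gradient flows [19], a structure that controlled volatility lacks in general. Levendorskiĭ [16] analyzed Carr's method for barrier options, which are linear problems.

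Formally, the error of the implicit Euler scheme is the integral of $hu_{tt}/2$ along optimal paths. The difficulty is that solutions of fully nonlinear parabolic equations have limited regularity [6], so that no upper bound on $u_{tt}$ is available.

**3. The error for general control problems.** In this section $\zeta=h\xi$, where $\xi\geq0$ has a fixed law with mean $1$ and variance $\varsigma^2\in(0,\infty)$. We assume:

(HD) There is a function $B$ on $\mathcal U$, with $\bar B:=\sup|B|<\infty$, such that $J(\nu,T+y)=J(\nu,T)+yB(\nu)+o(y)$ uniformly in $\nu$.

Put $\varphi(\nu,y):=J(\nu,T)+yB(\nu)$. For $m\ge3$, $\eta:=T/m$, $\varepsilon\ge0$ and a standard normal variable $N$, define
$$M_sq(\nu,y):=\sup_{\mu\in\mathcal U(s,\nu)}q(\mu,y),\qquad Gq(\nu,y):=\mathbb E[q(\nu,y+\varepsilon N/\sqrt m)],$$
$$\Phi_m(\varepsilon):=(M_0G\,M_\eta G\cdots M_{(m-1)\eta}G\varphi)(\nu,0).$$
The substitution $y=\varepsilon y'$ shows that $\Phi_m$ is built from affine functions of $\varepsilon$ by suprema and averages. Hence it is convex. Also $\Phi_m\ge\Phi_m(0)=v(T)$, so $\gamma_m:=\Phi_m'(0+)\ge0$.

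THEOREM 3.1. *Under* (HD), *the limit $\gamma:=\lim_m\gamma_m$ exists, $|\gamma-\gamma_m|\le2\bar B/\sqrt m$, and*
$$\lim_{n\to\infty}\sqrt n\,(V_n-v(T))=\varsigma T\gamma,\qquad 0\le\gamma\le\frac{v'(T+)-v'(T-)}{\sqrt{2\pi}}.$$

PROOF. 1. Fix $m$, put $\varepsilon:=\varsigma T/\sqrt n$, and let $Pq(\nu,y):=\mathbb E[q(\nu,y+\zeta-h)]$. The operators $M_s,G,P$ are monotone and nonexpansive in the supremum norm, and they preserve $\bar B$-Lipschitz continuity in $y$.

For $t_k\in[i\eta,(i+1)\eta)$, let $s_k:=(i-1)^+\eta$. Define $q_n:=\varphi$ and $q_k:=M_{s_k}Pq_{k+1}$. Then $|q_k|\le C(1+|y|)$ uniformly in $n$. By (HD), $|J(\nu,T+y)-\varphi(\nu,y)|\le|y|\omega(|y|)$ with $\omega$ bounded, nondecreasing and $\omega(0+)=0$.

Let $Z_k:=\sum_{j\le k}(\zeta^j-h)$, and let $\theta$ be the first $k$ with $|Z_k|>\eta$. Before $\theta$ we have $s_k\le t_k+Z_k$. Backward induction in (2.1) therefore gives
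$$V_n\le q_0(\nu,0)+\mathbb E[|Z_n|\omega(|Z_n|)]+C\,\mathbb E[1+|Z_\theta|;\theta<n].$$
The second term is $o(\varepsilon)$ by the Cauchy–Schwarz inequality. The third is at most $C(\eta^{-2}+\eta^{-1})\varepsilon^2$. In the same way, the choice $s_k:=(i+2)\eta$ gives $V_n\ge q_0(\nu,0)-o(\varepsilon)$, uniformly in $\nu$.

2. Since $M_s\ge I$, $M_s^2=M_s$ and $M_sP\le PM_s$, we have
$$M_sP^l\le(M_sP)^l\le P^lM_s.$$
Apply this to each of the $m$ blocks of indices, for which $l=n/m+O(1)$. By the central limit theorem in the Wasserstein distance of order one, replacing $P^l$ by $G$ costs $o(\varepsilon)$. Thus, at $y=0$ and up to $o(\varepsilon)$,
$$M_0M_{2\eta}G\cdots M_{(m+1)\eta}G\varphi\le V_n\le GM_0\,GM_0\,GM_\eta\cdots GM_{(m-2)\eta}\varphi.$$
Inserting or deleting one $G$ costs at most $\bar B\varepsilon/\sqrt m$. Delete the first two on the right. On the left, write $M_0=M_0M_\eta$ and insert two. Using $G\varphi=\varphi$ and $M_s\ge I$, we obtain
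$$|V_n-\Phi_m(\varepsilon)|\le2\bar B\varepsilon/\sqrt m+o(\varepsilon).$$
So all limit points of $(V_n-v(T))/\varepsilon$ lie within $2\bar B/\sqrt m$ of $\gamma_m$, for every $m$. This proves both convergences.

Finally, $\Phi_m(\varepsilon)\le\mathbb E[\sup_\nu\varphi(\nu,\varepsilon N)]$, and the convex function $\sup_\nu\varphi(\nu,y)$ equals $v(T+y)+o(y)$. This gives the upper bound on $\gamma$. $\square$

REMARK 3.1. The limit can be positive for smooth data. Take $T=1$, $dX=\nu\,dt+dW$, $X_0=0$, $|\nu|\le1$, and $Y^\nu(t)=\sin(t-1)\sin X_t$. Then $J(\nu,1)=0$ and $B(\nu)=\mathbb E[\sin X_1]$. For even $m$, use $\nu=0$ until time $1/2$, and afterwards the sign of the value of $y$ at that time. This gives $\gamma\ge\sin(1/2)/\sqrt{\pi e}>0$.

This example is nondegenerate with a time-dependent reward. It is also a time-homogeneous degenerate problem for the pair $(t,X)$. So neither homogeneity nor nondegeneracy can be dropped below.

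**4. Controlled diffusions: the order of the error.**

4.1. *Problem formulation.* From now on $\zeta$ is exponential. Controls take values in a compact metric space, and
$$dX_s=b(\nu_s,X_s)\,ds+\sigma(\nu_s,X_s)\,dW_s,\qquad X_0=x\in\mathbb R^d,\qquad\beta_s:=e^{-\int_0^sc(\nu_r,X_r)dr}.$$
The running reward is $f$ and the payoff is $g$. We assume:

(HX) The functions $b,\sigma,c,f$ are bounded, continuous, and Lipschitz in $x$ uniformly in $\nu$. Moreover $c\ge0$, and $\sigma\sigma^\top$ is uniformly positive definite.

(Hg) $g\in\mathcal H^\alpha$ for some $\alpha\in(0,3]$.

Here, for $k<\alpha\le k+1$ with $k$ an integer, $\mathcal H^\alpha$ consists of the functions with bounded derivatives of orders $0,\dots,k$, the last being $(\alpha-k)$-Hölder. Define
$$S_t\phi(x):=\sup_{\nu,\tau}\mathbb E\Big[\int_0^{\tau\wedge t}\beta_sf(\nu_s,X_s)\,ds+\beta_\tau g(X_\tau)1_{\tau<t}+\beta_t\phi(X_t)1_{\tau\ge t}\Big],$$
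and define $R_h\phi$ by replacing $t$ with $\zeta$.

We treat two cases together. *With stopping*, $\tau$ ranges over all stopping times. *Without stopping*, $\tau=\infty$, and conditions such as $\phi\ge g$ or $\phi>g$ are understood to hold everywhere. Put
$$u(t,x):=S_tg(x),\qquad\mathcal C:=\{(t,x):t>0,\ u(t,x)>g(x)\}.$$
Then $v(T)=u(T,x)$ and $V_n=R_h^ng(x)$, as in [5, Sections 4 and 5]. The uncertain volatility model of [5] is included, in logarithmic coordinates.

We use the dynamic programming principle and the following standard facts [10, 13, 17, 20]. The maps $S_t$ and $R_h$ are monotone, convex and nonexpansive. The $S_t$ form a semigroup on bounded uniformly continuous functions $\phi\ge g$. For such $\phi$, put
$$F[\psi]:=\sup_\nu\{\tfrac12\operatorname{tr}(\sigma\sigma^\top D^2\psi)+b\cdot D\psi-c\psi+f\}.$$
Then $y=S_t\phi$ is a viscosity supersolution of $y_t=F[y]$, and a $C^{1,2}$ solution where $y>g$. If $\psi$ is bounded, continuous and $C^2$ on $\{\psi>g\}$, and $k\ge0$, then
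$$\psi-hF[\psi]\le\phi+k\ \text{ on }\{\psi>g\}\quad\Longrightarrow\quad\psi\le R_h\phi+k.\tag{4.1}$$
Conditioning on $\zeta$ and using convexity gives the Markov form of the upper bound in (2.2):
$$S_tR_h^l\phi\le\mathbb E[S_{t+\zeta^1+\dots+\zeta^l}\phi].\tag{4.2}$$

We write $\|\cdot\|$ for the supremum norm. In this section, constants $C$ depend only on $T,d,\alpha$, the coefficients and $\|g\|_{\mathcal H^\alpha}$. When $\alpha\le2$ we may assume that $g$ is smooth with bounded derivatives, since mollification does not increase this norm and changes all values by a uniformly small amount.

Set $w_0:=0$ if $\alpha\le2$. If $\alpha>2$, set $w_0:=F[g]$ without stopping and $w_0:=F[g]^+$ with stopping. Then
$$\|u(t)-g-tw_0\|\le Ct^{\alpha/2}\quad(t\le3T),\qquad\|R_hg-g-hw_0\|\le Ch^{\alpha/2}.\tag{4.3}$$
For $\alpha>2$, apply Itô's formula to $\beta g(X)$ and freeze the $(\alpha-2)$-Hölder integrand at $x$. For $\alpha\le2$, apply it to a mollification of $g$ at scale $\sqrt t$ or $\sqrt h$.

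4.2. *Parabolic estimates.* Fix $\Lambda\ge\|c\|$ so large that the class of operators
$$L=\operatorname{tr}(\mathsf aD^2)+\mathsf b\cdot D,\qquad\Lambda^{-1}I\le\mathsf a\le\Lambda I,\quad|\mathsf b|\le\Lambda,$$
contains the generators of $X$. A continuous function $y$ is a *$k$-subsolution* if $y_t\le\sup_LLy+k$ in the viscosity sense. For $Z=(t_0,x_0)$, put
$$Q_r(Z):=(t_0-r^2,t_0]\times B_r(x_0),\qquad\hat Q_r(Z):=(t_0-r^2,t_0+r^2)\times B_r(x_0).$$
Let $\partial Q_r$ denote the parabolic boundary, and let $\|y\|_{p,D}:=(|D|^{-1}\int_D|y|^p)^{1/p}$.

The following results hold for bounded $r$ and some $p\in(0,1)$. The first three are forms of the Krylov–Safonov estimates [12, 15, 20]. The fourth is the Aleksandrov–Krylov–Tso inequality [17]. For the fifth, see [8], and also [11, 20].

(P1) For each $\gamma>0$ there is $\theta>0$ with this property. If $y\le m$ is a $k$-subsolution in $Q_r(Z)$ and $m-y(Z)+kr^2\le\theta\eta$, then $y\ge m-\eta$ outside a fraction $\gamma$ of $Q_r(Z)$.

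(P2) If $y\le m$ is a $k$-subsolution in $\hat Q_{4r}(Z)$, then
$$\|m-y\|_{p,\hat Q_r(Z)}\le C\Big(m-\sup_{B_{2r}(x_0)}y(t_0+4r^2,\cdot)+kr^2\Big).$$

(P3) A nonnegative $0$-subsolution satisfies $y(Z)\le C\|y\|_{p,Q_r(Z)}$.

(P4) If $y\in C^{1,2}(\bar Q_r(Z))$ and $y_t-Ly\le1_E$, where $L$ has measurable coefficients, then $y(Z)\le\max_{\partial Q_r}y+Cr^2(|E|/|Q_r|)^{1/(d+1)}$.

(P5) If $y$ and $-y$ are $k$-subsolutions, then at almost every $Z$ there is $q\in\mathbb R^d$ such that, for $t\le t_0$,
$$y(t,x)=y(Z)+y_t(Z)(t-t_0)+q\cdot(x-x_0)+O(|x-x_0|^2)+o(|t-t_0|).$$

We need two consequences. The first adjusts the operator to the function, in the spirit of Lin [18].

LEMMA 4.1. *For each $\eta\in(0,1)$ there is $\gamma>0$ with the following property. Suppose that $y\in C^{1,2}(\bar Q_r(Z))$ satisfies $y_t-Ly\le1/\eta$, and that $y_t\le-\eta$ outside a fraction $\gamma$ of $Q_r(Z)$. Then $y(Z)\le\max_{\partial Q_r}y+\eta r^2$.*

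PROOF. Let $E$ be the exceptional set. Put $\varkappa=1$ on $E$ and $\varkappa=1+\eta^{-2}$ elsewhere. Then $y_t-\varkappa^{-1}Ly\le\eta^{-1}1_E$. Apply (P4), with ellipticity constants depending on $\eta$. $\square$

LEMMA 4.2. *Let $y_i$ be $k$-subsolutions in a neighborhood of $Z$, and suppose that $m:=\limsup_{i\to\infty,Z'\to Z}y_i(Z')$ is finite. Along a subsequence, for every $\eta>0$,*
$$\lim_{r\to0}\limsup_i\frac{|\{y_i<m-\eta\}\cap Q_r(Z)|}{|Q_r|}=0.$$
*In particular, the fraction of $Q_r(Z)$ on which $\limsup_iy_i<m-\eta$ tends to zero with $r$.*

PROOF. Choose a subsequence and $Z_i\to Z$ with $y_i(Z_i)\to m$. Given $\theta'>0$, we have $y_i\le m+\theta'$ on $Q_r(Z_i)$ for small $r$ and large $i$. Apply (P1) at $Z_i$. The last assertion follows from Fatou's lemma. $\square$

Finally, let $y$ be the difference $S_t\phi-S_t\tilde\phi$. Where $S_t\phi>g$, the first term is a classical solution and the second is a supersolution. Since this set contains $\{y>0\}$,
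$$y_t\le\sup_LLy+\Lambda y^-\ \text{ on }\{S_t\phi>g\},\qquad y^+\text{ is a $0$-subsolution everywhere}.\tag{4.4}$$
In particular, $w^\rho:=(u(\cdot+\rho)-u)/\rho$ is a $k$-subsolution wherever $\Lambda|w^\rho|\le k$. With stopping, this uses $w^\rho\ge0$.

4.3. *Regularity in the maturity.* We say that a function is $K$-semiconvex if adding $Kt^2/2$ makes it convex in $t$. The use of semiconvexity and Harnack estimates to obtain time regularity in obstacle problems is well established; see [1, 2]. We need a version that starts from a rough payoff.

Mollify $F$ in the variables $(\psi,D\psi,D^2\psi)$ with an even kernel. This gives a convex $F_\varepsilon$ with $F\le F_\varepsilon\le F+C\varepsilon$. Let $\mathfrak p$ be smooth, convex and Lipschitz, with $\mathfrak p=0$ on $(-\infty,-1]$ and $\mathfrak p(0)=1$. Consider
$$\tilde u_t=F_\varepsilon[\tilde u]+(1+\|F[g]\|)\,\mathfrak p\Big(\frac{g-\tilde u}{\varepsilon}\Big)+\delta\psi,\qquad\tilde u(0)=g.\tag{4.5}$$
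The penalty is omitted without stopping. The source $\psi(t,x)$ is smooth with bounded derivatives, and $\delta\|\psi\|\le1$. It will be used in Section 5.

By the Evans–Krylov and Schauder estimates [17, 20], the functions $\tilde u$, $\tilde w:=\tilde u_t$ and $\tilde z:=\tilde u_{tt}$ are $C^{1,2}$ and bounded for $t$ in compact subsets of $(0,\infty)$. Differentiation and convexity give
$$\tilde w_t=L\tilde w-\tilde c\tilde w+\delta\psi_t,\qquad\tilde z_t\ge L\tilde z-\tilde c\tilde z+\delta\psi_{tt},\tag{4.6}$$
where $\tilde c\ge0$, and $\tilde c\le\Lambda$ on $\{\tilde u>g+\varepsilon\}$.

Comparison gives $|\tilde u-u|\le C(\varepsilon+\delta\|\psi\|)(1+t)$. With stopping it also gives $\tilde u\ge g$, and hence $\tilde w\ge0$ when $\delta=0$. In both cases, therefore, $\tilde w_t-L\tilde w\le\Lambda|\tilde w|$ when $\delta=0$.

PROPOSITION 4.1. *There is a constant $C_0$ such that the following hold for $0<a\le T$, with $K(a):=C_0a^{\alpha/2-2}$.*

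(i) *For $\delta=0$ and small $\varepsilon$, $\tilde z\ge-K(a)$ on $\{t\ge a\}$. Hence $u$ is $K(a)$-semiconvex there.*

(ii) *The derivative $w:=u_t$ exists and is continuous for $t>0$, and it vanishes off $\mathcal C$. For $t\ge a$, we have $\|w(t)\|\le CK(a)$ and $\|w(t)-w_0\|\le CK(a)t$.*

PROOF. 1. Take $\omega=Ca^{\alpha/2}$ so large that, for small $\varepsilon$, $|\tilde u-g-tw_0|\le\omega$ for $t\le2a$. We may also require that $\|w_0\|\le\omega/a^2$, and that $w_0$ oscillates by at most $\omega/a$ on balls of radius $\sqrt a$.

By (4.6), $\tilde z^-$ is a $0$-subsolution and $\|\tilde z^-(t)\|$ is nonincreasing. It suffices to prove that
$$\Theta:=\sup_{a/2\le t\le a}(t-a/2)^2\|\tilde z^-(t)\|\le C\omega.$$
Suppose $\Theta>0$, and let $\theta\le1/4$ be a small constant. Choose $Z=(t_0,x_0)$ with $a/2<t_0\le a$ such that $N:=-\tilde z(Z)$ satisfies $(1+\theta)(t_0-a/2)^2N\ge\Theta$. Put $r^2:=\theta(t_0-a/2)/4$. Then
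$$\tilde z^-\le(1+3\theta)N\le2N\qquad\text{for }t\ge t_0-2r^2.$$
By (P1), $\tilde z\le-3N/4$ outside a fraction of $Q_r(Z)$ that tends to zero with $\theta$.

Semiconvexity gives $|\tilde w-w_0|\le2\omega/\ell+N\ell$ on $\bar Q_r(Z)$, with $\ell=r^2/64$. Suppose that $Nr^4\ge10^4\omega$. Then $|\tilde w-w_0(x_0)|\le Nr^2/32$ and $|\tilde w|\le CN$ on this cylinder. The function
$$y:=\frac{\tilde w-w_0(x_0)}N+\frac{t-t_0}2-\frac{|x-x_0|^2}2$$
satisfies $y_t-Ly\le C$, with $C$ independent of $\theta$. Also $y_t\le-1/4$ outside the small exceptional set. For small $\theta$, Lemma 4.1 gives
$$-\frac{r^2}{32}\le y(Z)\le\frac{r^2}{32}-\frac{r^2}2+\frac{r^2}4,$$
which is false. Hence $Nr^4<10^4\omega$, and (i) follows.

2. Semiconvexity and (4.3) bound the one-sided derivatives of $u-tw_0$ by $Ct^{\alpha/2-1}$ for $t\le T$. Moreover, $\|w^\rho(t)\|$ is nonincreasing in $t$. This gives the bounds in (ii) for the right derivative $w$.

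It remains to treat a point $Z\notin\mathcal C$ in the case with stopping. Apply Lemma 4.2 to $w^{\rho_i}$, where $\rho_i\downarrow0$, and suppose that $m>0$. Then $w\ge m/2$ outside a vanishing fraction of $Q_r(Z)$. Fix $\lambda\in(0,1/4)$. Since $w\ge0$, integration in time shows that $u-g\ge mr^2/4$ on half of $Q_{\lambda r}(Z)$ for small $r$.

On the other hand, $g-u\le0$ is a $k$-subsolution for some $k$, and it vanishes at $Z$. By (P1), $u-g\le Ck\lambda^2r^2$ on three quarters of $Q_{\lambda r}(Z)$. This is a contradiction for small $\lambda$. Thus $m=0$. Since $0\le w\le w^\rho+O(\rho)$ near $Z$, the function $w$ tends to zero at $Z$. $\square$

LEMMA 4.3. *If $S_t\phi$ is $K$-semiconvex on $[0,\infty)$, then so is $S_tR_h\phi$.*

PROOF. For small $\rho$, put $S:=S_\rho$, $\mathcal A:=S-I$, $k:=K\rho^2$ and $m:=(e^{\rho/h}-1)^{-1}\ge1$. Define $\psi$ like $R_h\phi$, with the horizon $\rho\lfloor\zeta/\rho\rfloor$. Then $\psi\to R_h\phi$ uniformly as $\rho\to0$. Indeed, as $\phi\ge g$, one inequality follows by keeping $\tau$, and the other by replacing it with $\tau+\rho$. Dynamic programming gives
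$$\psi-m\mathcal A\psi=\phi.$$

By assumption, $\mathcal AS\phi\ge\mathcal A\phi-k$. Put $\chi:=\phi+m\mathcal A\phi$. Since $S\phi=(1-1/m)\phi+\chi/m$, convexity gives $\mathcal A\chi\ge\mathcal A\phi-mk$. Thus $\chi-m\mathcal A\chi\le\phi+m^2k$, and so
$$(1+m)(\chi-\psi)\le m\|(\chi-\psi)^+\|+m^2k.$$
Hence $\chi\le\psi+m^2k$, which means that $\mathcal A\psi\ge\mathcal A\phi-mk$.

Since $\psi=(\phi+mS\psi)/(1+m)$, convexity now gives
$$m(\mathcal AS\psi-\mathcal A\psi)\ge\mathcal A\psi-\mathcal A\phi\ge-mk.$$
That is, $S^2\psi-2S\psi+\psi\ge-k$. Applying the convex monotone map $S^j$ gives $S^{j+2}\psi-2S^{j+1}\psi+S^j\psi\ge-k$ for all $j$. Let $\rho\to0$. $\square$

4.4. *The rate of convergence.* We restart the algorithm from the exact value at a time $a=t_k\in(0,T]$. Put $K:=K(a/2)$ and, for $j\ge k$,
$$U_j:=R_h^{j-k}u(a),\qquad v_j(t):=S_{t-t_j}U_j,\qquad\Delta_j:=v_{j+1}-v_j.$$
Let $\mathcal E$ be the maximum of $\|U_j-u(t_j)\|$ over the range of indices under consideration. Then $v_k=u$ and $|v_j-u|\le\mathcal E$. By Lemma 4.3, each $v_j$ is $K$-semiconvex. Comparing difference quotients, we obtain, for $0<\ell\le t-t_j$,
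$$w(t-\ell)-K\ell-\frac{2\mathcal E}\ell\le\partial_tv_j(t)\le w(t+\ell)+K\ell+\frac{2\mathcal E}\ell.\tag{4.7}$$

By (4.2) and semiconvexity,
$$H_j(t):=\mathbb E[v_j(t-h+\zeta)]-v_j(t)\ge\max\{\Delta_j(t),-Kh^2/2\}.\tag{4.8}$$
Let $\kappa(\rho):=he^{-\rho/h}-(h-\rho)^+$. This kernel is nonnegative and has integral $h^2/2$. Taylor's formula gives
$$\int_{t'}^{t}H_j=\int_0^\infty\kappa(\rho)\,[\partial_tv_j(t-h+\rho)-\partial_tv_j(t'-h+\rho)]\,d\rho.\tag{4.9}$$
The function $H_j$ may be large at some points. But $\Delta_j^+$ is a subsolution, so only the averages of $H_j$ matter. This is how we improve on (2.2).

LEMMA 4.4. (i) *If $t\le3T$ and $\ell:=t-t_j\ge4h$, then*
$$\Delta_j(t,x)\le Ch^2\Big\{\frac{\|w(t+\ell)-w(t-\ell)\|_{p,B_{\sqrt\ell}(x)}}{\ell}+K+\frac{\mathcal E+Kth}{\ell^2}\Big\}.$$

(ii) *Let $Z=(t_m,x)$ with $a\le t_m\le T$. Let $l\ge4$, $|t-t_m|\le lh$ and $s\le a/128$. Then*
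$$\sum_{j:\ lh\le t-t_j\le s}\Delta_j^+(t,x)\le Ch\Big(\operatorname*{osc}_{\hat Q_{8\sqrt s}(Z)}w+Ks\Big)+\frac Cl(\mathcal E+Kth).$$

PROOF. 1. Put $r^2:=\ell/4$. By (4.4), (P3) and Jensen's inequality in the time variable,
$$\Delta_j^+(t,x)\le Cr^{-2}\Big\|\int_{t-r^2}^t\Delta_j^+\Big\|_{p,B_r(x)}.$$
Use $\Delta_j^+\le H_j+Kh^2/2$ and (4.9). By (4.7), the bracket in (4.9) is at most
$$w(t+r^2-h+\rho)-w(t-2r^2-h+\rho)+C(K\ell+\mathcal E/\ell).$$
For $\rho\le r^2$, the difference of the values of $w$ is at most $w(t+\ell)-w(t-\ell)+CK\ell$. For $\rho>r^2$, it is at most $CK(t+\rho)$ by Proposition 4.1, and its integral against $\kappa$ is at most $CKth^3/\ell$. This proves (i).

2. The function $\hat w(t',y):=w(t',y)+K(t'-t_m)$ is nondecreasing in $t'\ge a/2$. It is a $CK$-subsolution there, since $w^\rho\to w$ locally uniformly. Put $M(r):=\sup_{\hat Q_r(Z)}\hat w$.

Let $r=2^{1-i}\sqrt s$ with $i\ge0$, and consider the terms with $r^2/16<\ell\le r^2/4$. For these, $|t\pm\ell-t_m|\le r^2/2$. Hence, for $y\in B_r(x)$ and $t_m-r^2<t'<t_m-r^2/2$,
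$$0\le\hat w(t+\ell,y)-\hat w(t-\ell,y)\le M(4r)-\hat w(t',y).$$
By (P2), the norm in (i) is at most $C(M(4r)-M(2r)+Kr^2)$. The sum of $h/\ell$ over these terms is bounded, and the sum over $i$ telescopes. Finally, $\sum h^2/\ell^2\le C/l$. $\square$

THEOREM 4.1. *Assume* (HX) *and* (Hg). *With or without stopping, for $1\le j\le n$,*
$$\|R_h^jg-u(t_j)\|\le C\begin{cases}h^{\alpha/2},&\alpha<2,\\ h\log(1+j),&\alpha=2,\\ h\,t_j^{\alpha/2-1},&\alpha>2.\end{cases}$$

PROOF. 1. Consider the restarted algorithm for $k\le m\le\min(2k,n)$. We show that $\mathcal E\le CKah$. Semiconvexity gives $u(t_{j+1})-hw(t_{j+1})\le u(t_j)+Kh^2/2$. By (4.1) and induction,
$$U_m\ge u(t_m)-Kah/2.$$

For the upper bound, fix an integer $l\ge4$. Put $i:=\max(k,m-2l)$ and $\theta:=t_i+\zeta^1+\dots+\zeta^{m-i}$. This variable has mean $t_m$ and variance at most $2lh^2$. By (4.2), $U_m\le\mathbb E[v_i(\theta)]$. Chebyshev's inequality then gives, at every $x$,
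$$U_m-u(t_m)\le\mathbb E[u(\theta)-u(t_m)]+\sup_{|t-t_m|\le lh}\sum_{j=k}^{i-1}\Delta_j(t)+\frac{4\mathcal E}l.\tag{4.10}$$

The first term equals $\mathbb E\int_{t_m}^\theta(w-w_0)\,dt$, so it is at most $ClKah$. If the sum is not empty, then $t\le3a$ and $t-t_j\ge lh$ in all its terms. Use Lemma 4.4(ii) for $t-t_j\le a/128$, and Lemma 4.4(i) for the remaining terms. All the oscillations of $w$ that occur are at most $CKa$. We obtain
$$\mathcal E\le ClKah+C\mathcal E/l,$$
with $C$ independent of $l$. A large fixed $l$ proves the claim.

2. Restart at $k=1,2,4,\dots$. Since $R_h$ is nonexpansive, (4.3) and step 1 give
$$\|R_h^jg-u(t_j)\|\le Ch^{\alpha/2}+Ch\sum_{2^i<j}(2^ih)^{\alpha/2-1}.$$
This is the stated bound. $\square$

PROPOSITION 4.2. *Let $dX=\nu\,dW$ with $\nu\in[\sigma_1,\sigma_2]$, $0<\sigma_1<\sigma_2$, $c=f=0$, and no stopping. For each $\alpha\le2$ there are $g\in\mathcal H^\alpha$ and $c_1>0$ such that $\|R_h^ng-S_Tg\|\ge c_1n^{-\alpha/2}$ for all $n$.*

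PROOF. Here $F[\psi]=G(\psi'')$ with $G(q)=(\sigma_2^2q^+-\sigma_1^2q^-)/2$. Choose $I\in(0,1)$ so that $G^{-1}(I-\cos)$ has mean zero. Then $G(\chi'')=I-\cos$ has a periodic solution. Comparison with $I+(\chi+\|\chi\|)/H$ gives $R_H^n\cos\le I+2\|\chi\|/H$ for every $H>0$ and $n\geq1$.

Put $\sigma_*:=\sigma_2$ on $\{\cos<I\}$ and $\sigma_*:=\sigma_1$ elsewhere. Let $\pi$ be the probability measure on one period with density proportional to $\sigma_*^{-2}$. Then $\int\cos\,d\pi=I$. For $y=S_t\cos$,
$$\frac d{dt}\int y\,d\pi=\int\big(G(y_{xx})-\tfrac12\sigma_*^2y_{xx}\big)\,d\pi\ge0.$$
The derivative is positive at $t=0$, because of the set $\{0<\cos<I\}$. Hence $\max S_t\cos\ge I+2c_0$ for all $t\ge1$ and some $c_0>0$. For a large fixed $H$, it follows that $\|S_{nH}\cos-R_H^n\cos\|\ge c_0$ for all $n$.

Put $\lambda^2:=T/(nH)$. The payoffs $g_n:=\lambda^\alpha\cos(\cdot/\lambda)$ are bounded in $\mathcal H^\alpha$, and by scaling the error for $g_n$ is at least $c_0\lambda^\alpha$. Using cutoffs of unit width, let $g$ equal $g_n$ on the $n$th of a sequence of separated intervals. If the intervals are long enough, half of this error remains near their centers. $\square$

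**5. Controlled diffusions: the leading term.**

5.1. *Optimal occupation measures.* We now assume $\alpha>2$ and fix $(T,x)$. By Proposition 4.1, $u_{tt}$ exists almost everywhere. It is the density of the absolutely continuous part of the measure $\partial_tw$.

For a strategy $(\nu,\tau)$, define its occupation measure by
$$\int\psi\,d\mu^{\nu,\tau}:=\mathbb E\int_0^{\tau\wedge T}\beta_s\,\psi(T-s,X_s)\,ds.$$
Let $\mathcal M$ be the set of weak limits of these measures along maximizing sequences for $u(T,x)$. This set is nonempty by tightness. Its elements are absolutely continuous by Krylov's estimate [13, Chapter 2]. Since $u_{tt}\ge-K(t)$ and $K$ is integrable, $\int u_{tt}\,d\mu$ is well defined in $(-\infty,\infty]$.

LEMMA 5.1. *For each $\mu\in\mathcal M$ there is $\mu'\in\mathcal M$, carried by $\mathcal C$, such that $\int u_{tt}\,d\mu'=\int u_{tt}\,d\mu$.*

PROOF. Only the case with stopping needs an argument. Take a maximizing sequence $(\nu_i,\tau_i)$ that generates $\mu$. For $\rho\ge0$, the processes
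$$M_s^\rho:=\int_0^s\beta f+\beta_su(T+\rho-s,X_s),\qquad s\le T,$$
are supermartingales. Let $\theta$ be the first time at which $u(T-s,X_s)\le g(X_s)+\eta$. The supermartingale property of $M^0$ shows that replacing $\tau_i$ by $\tau_i\wedge\theta$ loses at most $\eta$.

Along a subsequence, the new occupation measures converge to limits $\mu^\eta$ for $\eta=1,\frac12,\frac13,\dots$. Each is carried by $\{u-g\ge\eta\}$. They increase to a measure $\mu'\le\mu$ carried by $\mathcal C$, and a diagonal argument gives $\mu'\in\mathcal M$.

Since the sequence is maximizing, the expected decrease of $M^0$ before $\tau_i\wedge T$ tends to zero. Apply optional sampling to $M^\rho-M^0=\rho\beta w^\rho\ge0$ between $s\wedge\tau_i\wedge\theta$ and $s\wedge\tau_i$. For fixed $\rho>0$, we get
$$\mathbb E[\beta_sw^\rho(T-s,X_s);\theta<s<\tau_i]\le\mathbb E[w^\rho(T-\theta,X_\theta);\theta<s]+o(1).$$
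Integrate over $s\le T-a$, and let $i\to\infty$, $\eta\to0$ and $\rho\to0$ in this order. By tightness and Proposition 4.1(ii), the right side tends to zero. Thus $\int_{t\ge a}w\,d(\mu-\mu')=0$ for every $a>0$. So $\mu-\mu'$ is carried by $\{w=0\}$, where $u_{tt}=0$ almost everywhere. $\square$

The next lemma shows that no part of $u_{tt}$ is lost under small perturbations of the equation.

LEMMA 5.2. *Let $\tilde u_i$ solve* (4.5) *with $\varepsilon_i,\delta_i\to0$ and a fixed $\psi$ that vanishes for small $t$. Put $z_*(Z):=\liminf_{i\to\infty,Z'\to Z}\tilde z_i(Z')$. Then $z_*=u_{tt}$ almost everywhere in $\mathcal C$. If $\chi$ is continuous and $\chi\le u_{tt}$ almost everywhere near $Z\in\mathcal C$, then $\chi(Z)\le z_*(Z)$.*

PROOF. If $\psi=0$ for $t\le a$, then Proposition 4.1(i), (4.6) and the maximum principle give, for large $i$,
$$\tilde z_i\ge-K(a)-\delta_it\|\psi_{tt}\|\qquad\text{for }t\ge a.\tag{5.1}$$
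Hence $\tilde w_i\to w$ locally uniformly, and Fatou's lemma gives $z_*\le u_{tt}$ almost everywhere.

Let $Z=(t_0,x_0)\in\mathcal C$ with $m:=z_*(Z)<\infty$. Near $Z$ we have $\tilde c\le\Lambda$ for large $i$, so Lemma 4.2 applies to $-\min(\tilde z_i,m+1)$. Along a subsequence, for each $\eta>0$, we have $\tilde z_i\le m+\eta$ outside a fraction of $Q_r(Z)$ that vanishes as $i\to\infty$ and then $r\to0$.

By (4.4), (P5) applies to $w$ locally in $\mathcal C$. Suppose that its expansion holds at $Z$, with quadratic remainder at most $M|x-x_0|^2$, and that $u_{tt}(Z)>m$. Take a small $\eta\le(u_{tt}(Z)-m)/4$, and put
$$y_i:=\tilde w_i-w(Z)-(u_{tt}(Z)-2\eta)(t-t_0)-q\cdot(x-x_0)-(M+1)|x-x_0|^2.$$
By (4.6), $(\partial_t-L)y_i$ is bounded above near $Z$, uniformly in $i$ and $\eta\le1/2$. Thus it is at most $1/\eta$ for small $\eta$. Also $\partial_ty_i\le-\eta$ wherever $\tilde z_i\le m+\eta$. Apply Lemma 4.1 for small $r$ and let $i\to\infty$. We obtain
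$$0\le-2\eta r^2+o(r^2)+\eta r^2,$$
a contradiction. Hence $z_*\ge u_{tt}$ almost everywhere.

Finally, the last part of Lemma 4.2 shows that $z_*\le m+\eta$ on a subset of positive measure of every small $Q_r(Z)$. Since $\chi\le z_*$ almost everywhere near $Z$, this gives $\chi(Z)\le m$. $\square$

5.2. *The limit theorem.* We can now prove our main result.

THEOREM 5.1. *Assume* (HX), *and* (Hg) *with $\alpha>2$. With or without stopping, for every $T>0$ and $x\in\mathbb R^d$,*
$$\lim_{n\to\infty}n\,(V_n-u(T,x))=\frac T2\sup_{\mu\in\mathcal M}\int u_{tt}\,d\mu,$$
*and the limit is finite. In particular, $2V_{2n}-V_n=u(T,x)+o(1/n)$.*

PROOF. Put $\Gamma:=\frac12\sup_{\mathcal M}\int u_{tt}\,d\mu$. We show that $(V_n-u(T,x))/h\to\Gamma$. Finiteness then follows from Theorem 4.1.

1. *The lower bound.* Fix a small $a>0$ and put $K_1:=K(a)+1$. Let $\vartheta(t)\in[0,1]$ be smooth, equal to $0$ for $t\le a$ and to $1$ for $t\ge2a$. Take $\chi\in C_c^\infty(\mathcal C\cap\{t>2a\})$ with $0\le\chi\le u_{tt}+K_1$ almost everywhere on $\{t>2a\}$. Solve (4.5) with
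$$\psi:=\tfrac12(\chi-K_1\vartheta),\qquad\delta:=h,\qquad\varepsilon:=h^2.$$

We have $\tilde z\ge2\psi-o(1)$ uniformly on $[2a,T]\times\mathbb R^d$. This follows from Lemma 5.2 on the compact support of $\chi$, and from (5.1) elsewhere. Put $\bar u:=\tilde u-\varepsilon$. Where $\bar u(t)>g$ the penalty vanishes, so $F[\bar u]\ge\bar u_t-h\psi-Ch^2$. At these points, for $2a+h\le t\le T$, Taylor's formula gives
$$\bar u(t)-hF[\bar u(t)]\le\bar u(t-h)+o(h^2).$$

Let $j:=\lceil2a/h\rceil$. For small $h$, we have $\psi\le0$ up to time $t_j$. Comparison and Theorem 4.1 give
$$\bar u(t_j)\le u(t_j)+Ch^2\le R_h^jg+Cha^{\alpha/2-1}+Ch^2.$$
Iterating (4.1), we get $V_n\ge\tilde u(T,x)-Cha^{\alpha/2-1}-o(h)$.

Next, $\tilde u_t\ge F[\tilde u]+h\psi$ and $\tilde u\ge g$. Itô's formula along a maximizing sequence gives $\tilde u(T,x)\ge u(T,x)+h\int\psi\,d\mu$ for each $\mu\in\mathcal M$. Hence
$$\liminf_n\frac{V_n-u(T,x)}h\ge\int\psi\,d\mu-Ca^{\alpha/2-1}.$$
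By Lemma 5.1, we may take $\mu$ carried by $\mathcal C$. By Lemma 5.2, $u_{tt}$ has a lower semicontinuous version there. We can therefore let $\chi$ increase to $u_{tt}+K_1$ almost everywhere on $\mathcal C\cap\{t>2a\}$. The lower limit is then at least
$$\frac12\int_{t>2a}u_{tt}\,d\mu-\frac{K_1a}2-Ca^{\alpha/2-1}.$$
Let $a\to0$ and take the supremum over $\mu$.

2. *Reduction of the upper bound.* Fix $a_0<T/2$ and restart at $k:=\lceil a_0/h\rceil$, now using all indices up to $n$. By Theorem 4.1, for small $h$,
$$\mathcal E\le Ch,\qquad|V_n-U_n(x)|\le Cha_0^{\alpha/2-1}.$$
Fix $0<s\le a_0/256$ and $l\ge4$, and put $q:=n-\lceil s/h\rceil$.

Inequality (4.10) remains valid with $m=n$. Its first term is $o(h)$, because $u(\cdot,x)$ is Lipschitz and differentiable at $T$. Lemma 4.4(ii), applied with $2s$, bounds the terms with $j\ge q$. The terms with $j<q$ add up to $v_q-u$. Thus there are times $t^h$ with $|t^h-T|\le lh$ such that
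$$\frac{V_n-u(T,x)}h\le\frac{(v_q-u)(t^h,x)}h+Ca_0^{\alpha/2-1}+\omega(s)+\frac{C'}l+o(1).\tag{5.2}$$
Here $C'$ and $\omega$ depend on $a_0$, and $\omega(0+)=0$ because $w$ is continuous.

3. *Passage to an optimal measure.* Put $s_h:=t^h-t_q$, which tends to $s$, and define
$$\Psi_j:=v_j(t_j+s_h),\qquad e_j:=h^{-2}\Delta_j(t_{j+1}+s_h).$$
Then $\Psi_k=u(t_k+s_h)$, $\Psi_q=v_q(t^h)$ and $\Psi_{j+1}=S_h\Psi_j+h^2e_j$. By Lemma 4.4(i), the $e_j$ are bounded above uniformly in $h$.

By dynamic programming, $\Psi_q(x)$ is the value of the original problem with horizon $t^h$ and the additional reward
$$h^2\sum_{j=k}^{q-1}\beta_{r_j}e_j(X_{r_j})1_{\tau\ge r_j},\qquad r_j:=t_q-t_{j+1}.$$
This reward is at most $O(h)$, while $\Psi_q(x)\ge u(t^h,x)-Ch$. So $h^2$-optimal strategies for the modified problem form a maximizing sequence for $u(T,x)$.

Pass to a subsequence that realizes the upper limit of $(v_q-u)(t^h,x)/h$, and along which their occupation measures converge to some $\mu\in\mathcal M$. The discrete measures
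$$h\sum_j\mathbb E[\beta_{r_j}1_{\tau\ge r_j}\delta_{(t^h-r_j,X_{r_j})}]$$
then converge to the restriction of $\mu$ to $\{t\ge a_0+s\}$. Let $\bar e(t,y)$ be the upper limit of $e_j(y')$ as $h\to0$, $t_{j+1}+s_h\to t$ and $y'\to y$. Fatou's lemma for weakly convergent measures gives
$$\limsup\frac{(v_q-u)(t^h,x)}h\le\int_{t\ge a_0+s}\bar e\,d\mu.\tag{5.3}$$

4. *Identification of the integrand.* We claim that $\bar e\le u_{tt}/2$ almost everywhere. Fix $Z=(t,y)$ with $\bar e(Z)>-\infty$, and choose a sequence of pairs $(h,j)$ that realizes $\bar e(Z)$. Since $t_j\to t-s$, the functions $y_i:=h^{-2}\Delta_j$ are defined and uniformly bounded above in a fixed neighborhood of $Z$. Let $m\ge\bar e(Z)$ be their upper limit at $Z$, as in Lemma 4.2.

Suppose that $Z\in\mathcal C$ or that $m>0$. By (4.4), Lemma 4.2 applies to $\max(y_i,m-1)$ in the first case and to $y_i^+$ in the second. Together with (4.8), it gives, along a subsequence,
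$$m\le\liminf_{r\to0}\ \liminf_i\frac1{|Q_r|}\int_{Q_r(Z)}\frac{H_j}{h^2}.$$
By (4.9), and (4.7) with $\ell=\sqrt h$, the inner limit equals
$$\frac1{2|Q_r|}\int_{B_r(y)}\big(w(t,\cdot)-w(t-r^2,\cdot)\big).$$
By the differentiation theorem for measures, this tends to $u_{tt}(Z)/2$ at almost every $Z$.

In the remaining case $Z\notin\mathcal C$ and $\bar e(Z)\le0$. Since $u_{tt}=0$ almost everywhere off $\mathcal C$, the claim follows.

The right side of (5.3) is therefore at most $\Gamma+\frac12\int_0^{a_0+s}K(t)\,dt$. In (5.2), let $h\to0$, then $l\to\infty$ and $s\to0$, and finally $a_0\to0$. This proves the upper bound. $\square$

REMARK 5.1. (i) The order $1/n$ cannot be improved. For $F[\psi]=\psi''$ and $g=\cos$, the limit is $\frac12T^2e^{-T}\cos x$.

(ii) By Proposition 4.2, the rates of Theorem 4.1 are optimal for $\alpha<2$, so the threshold for uniform first-order convergence is $\alpha=2$. We do not know whether the logarithm at $\alpha=2$ is necessary.

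(iii) These rates are optimal over Hölder classes. Payoffs with isolated kinks, such as the put, may converge faster than the general Lipschitz payoff. Theorem 5.1 does not cover them.

## REFERENCES

[1] ATHANASOPOULOS, I., CAFFARELLI, L. and MILAKIS, E. (2016). Parabolic obstacle problems. Quasi-convexity and regularity. arXiv:1601.01516.

[2] AUDRITO, A. and KUKULJAN, T. (2022). Regularity theory for fully nonlinear parabolic obstacle problems. arXiv:2208.14791.

[3] BARLES, G. and JAKOBSEN, E. R. (2007). Error bounds for monotone approximation schemes for parabolic Hamilton–Jacobi–Bellman equations. *Math. Comp.* **76**.

[4] BLANK, I. and SMITH, P. (2004). Convergence of Rothe's method for fully nonlinear parabolic equations. arXiv:math/0404424.

[5] BOUCHARD, B., EL KAROUI, N. and TOUZI, N. (2005). Maturity randomization for stochastic control problems. *Ann. Appl. Probab.* **15** 2575–2605.

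[6] CAFFARELLI, L. and STEFANELLI, U. (2008). A counterexample to $C^{2,1}$ regularity for parabolic fully nonlinear equations. *Comm. Partial Differential Equations* **33**.

[7] CARR, P. (1998). Randomization and the American put. *Rev. Financial Studies* **11** 597–626.

[8] CRANDALL, M. G., KOCAN, M. and ŚWIĘCH, A. (2000). $L^p$-theory for fully nonlinear uniformly parabolic equations. *Comm. Partial Differential Equations* **25** 1997–2053.

[9] CRANDALL, M. G. and LIGGETT, T. M. (1971). Generation of semi-groups of nonlinear transformations on general Banach spaces. *Amer. J. Math.* **93** 265–298.

[10] FLEMING, W. H. and SONER, H. M. (2006). *Controlled Markov Processes and Viscosity Solutions*, 2nd ed. Springer.

[11] KOCAN, M. and WANG, X.-J. (1997). On the generalized Stepanov theorem. *Proc. Amer. Math. Soc.* **125** 2347–2352.

[12] KOIKE, S., ŚWIĘCH, A. and TATEYAMA, S. (2018). Weak Harnack inequality for fully nonlinear uniformly parabolic equations with unbounded ingredients and applications. arXiv:1811.07510.

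[13] KRYLOV, N. V. (1980). *Controlled Diffusion Processes*. Springer.

[14] KRYLOV, N. V. (2004). On the rate of convergence of finite-difference approximations for Bellman equations with Lipschitz coefficients. arXiv:math/0411248.

[15] KRYLOV, N. V. and SAFONOV, M. V. (1981). A certain property of solutions of parabolic equations with measurable coefficients. *Math. USSR Izv.* **16** 151–164.

[16] LEVENDORSKIĬ, S. (2011). Convergence of price and sensitivities in Carr's randomization approximation globally and near barrier. *SIAM J. Financial Math.* **2**.

[17] LIEBERMAN, G. M. (1996). *Second Order Parabolic Differential Equations*. World Scientific.

[18] LIN, F.-H. (1986). Second derivative $L^p$-estimates for elliptic equations of nondivergent type. *Proc. Amer. Math. Soc.* **96**.

[19] NOCHETTO, R. H., SAVARÉ, G. and VERDI, C. (2000). A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations. *Comm. Pure Appl. Math.* **53**.

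[20] WANG, L. (1992). On the regularity theory of fully nonlinear parabolic equations, I and II. *Comm. Pure Appl. Math.* **45**.
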